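\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Inv}{\mathrm{Inv}}

\begin{document}

\title[Reality of layered Schubert problems]{Reality of towers of Schubert problems\\ and other layered intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every Schubert problem on a flag manifold of type $A$, $D$
or $E$ an equation in a unipotent group. For an explicit family of
flags over an iterated Laurent series field, we show that the local
degrees of the Schubert problem equal those of the finite map defined
by this equation. We then give a condition on inversion sets under which
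the equation is a sequence of linear systems. All Schubert problems
satisfying this condition have all of their solutions defined over
$\R$, over $\Q_p$, over $\mathbb{F}_q((t))$, and over every other large
field, for a single choice of flags. These problems include all
iterated fibrations of Grassmannian or Levi-movable Schubert problems,
with any number of steps. No Littlewood-Richardson rule is used. The
reality question for arbitrary Schubert problems on the flag manifold
is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Four general lines in real three-space are met by two lines, which may
be real or complex conjugate. For a suitable choice of the four lines
both are real. A Schubert problem is \emph{enumerative over a field
$k$} if there are flags defined over $k$ for which the Schubert
varieties meet transversally and all solutions are defined over $k$.
Following a question of Fulton, Sottile asked whether all Schubert
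problems on flag manifolds are enumerative over $\R$ \cite{S1}.

Vakil proved that the answer is yes for Grassmannians \cite{V}. His
proof follows the solutions through the degenerations of a geometric
Littlewood-Richardson rule. Mukhin, Tarasov and Varchenko gave a second
proof using osculating flags \cite{MTV}, which Purbhoo extended to
maximal orthogonal Grassmannians \cite{P}. On classical flag manifolds,
Sottile treated conditions of codimension one \cite{S2}, and Coskun
gave a degeneration rule for two steps \cite{C}. Billey and Vakil
\cite{BV} gave equations for arbitrary Schubert problems on the flag
manifold and used them to study the fields of definition of the
solutions.

A difficulty appears as soon as two Grassmannian problems are composed.
Suppose the first problem has solutions $V_1,\dots,V_a$, and the second
asks for a subspace of $V_i$ satisfying conditions with respect to the
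flags induced on $V_i$. Vakil's theorem makes all the $V_i$ real. It
says nothing about the induced flags, and these cannot be adjusted
separately, since $a$ may be exponentially larger than the number of
parameters. We call a problem built in this way, with any number of
stages, a \emph{tower}.

We prove reality for all towers, and for the larger class of
\emph{layered} problems defined in Section~\ref{s:flags}. Throughout,
$G$ is a split, simply connected, semisimple group with simply laced
root system, and $N=\dim G/B$. Nothing essential is lost by taking
$G=SL_n$.

\begin{theorem}\label{t:main}
Let $s\geq 3$ and $d=(s-2)N$. There is an explicit $s$-tuple of flags
$E(b)$, defined over $\mathbb{Z}[b_1^{\pm1},\dots,b_d^{\pm1}]$, with
the following property. For every field $k$ and every layered Schubert
problem with $s$ conditions, the Schubert varieties defined by $E(b)$
meet transversally, and all solutions are defined over
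$k((b_1))\cdots((b_d))$.

Consequently, layered problems are enumerative over every large field,
including $\R$ and all nonarchimedean local fields. One tuple of flags
serves for all layered problems with $s$ conditions.
\end{theorem}

The proof goes through a statement about \emph{all} Schubert problems.
Each solution determines $d$ scalars $t_1,\dots,t_d$, its Deodhar
parameters. Theorem~\ref{t:local} says that the local degree of a
solution over the $b$'s equals its local degree over the $t$'s.
Recovering a solution from the $t$'s amounts to solving one equation in
a unipotent group. For a layered problem this equation is solved by
linear algebra, however many solutions the Schubert problem has.

The closest earlier work is that of Hodges and Yin \cite{HY}. For three
flags in type $A$, they show that the Deodhar parameters of a solution
have linearly independent valuations by writing one tensor in two ways
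and comparing ranks. We use this idea, for any number of flags and in
all simply laced types. The additional steps are to compare
\emph{determinants}, and to identify the fibers of the Deodhar
parameters. Our tensor is a valuative form of the $K_2$-class and
two-form on configurations of flags studied by Fock and Goncharov
\cite{FG} and by Mellit \cite{Me}.

We do not answer Sottile's question for problems that are not layered.
Some hypothesis is needed for our method: for the closely related
valuations of \cite{HY}, ramified solutions do occur \cite[\S1.3]{HY}.

The paper is organized as follows. In Section~\ref{s:flags} we fix
notation and define layered problems. In Section~\ref{s:galleries} we
review galleries and construct the flags $E(b)$. In
Section~\ref{s:tensor} we attach a tensor to a closed gallery. In
Section~\ref{s:intersections} we compare local degrees and prove the
first part of Theorem~\ref{t:main}. In Section~\ref{s:towers} we check
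that towers are layered. We pass to large fields and finite fields in
Section~\ref{s:galois}.

\section{The flag manifold and layered Schubert problems}\label{s:flags}

We work over an arbitrary field $k$. Let $B=TU$ be a Borel subgroup of
$G$, with positive roots $\Phi^+$, simple roots $\alpha_i$ and Weyl
group $W$. Let $w_0$ be the longest element. We normalize
$(\alpha,\alpha)=2$ and identify roots with coroots. A \emph{flag} is a
point of $G/B$. We write $\pos(aB,a'B)=x$ if $a^{-1}a'\in BxB$. Two
flags are \emph{opposite} if their relative position is $w_0$. The
\emph{Schubert cell}
\[
X^o_w(E)=\{F \mid \pos(E,F)=w_0w\}
\]
has codimension $\ell(w)$, and its closure is the \emph{Schubert
variety} $X_w(E)$.

A \emph{Schubert problem} is a sequence $(w_1,\dots,w_s)$ with
$\sum\ell(w_m)=N$. We write $c$ for its intersection number and assume
$c>0$. By adding trivial conditions we may assume $s\geq3$. Indices $m$
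are read modulo $s$ where necessary.

Let $X$ be the variety of tuples $E=(E^1,\dots,E^s)$ such that
$E^1=B$, $E^2=w_0B$, and $E^m$ is opposite to $E^{m+1}$ for all $m$.
It has dimension $d=(s-2)N$. Let
\[
Y=\{(E,F)\in X\times G/B \mid F\in X^o_{w_m}(E^m)\text{ for all } m\}.
\]
Then $Y$ is open in a bundle over the open Richardson variety
$X^o_{w_1}(E^1)\cap X^o_{w_2}(E^2)$ whose fibers are products of
Schubert cells. Hence $Y$ is smooth and irreducible of dimension $d$.

The dimension statement in Kleiman's theorem \cite{Kl} holds in every
characteristic. It shows that for general $E$ the intersection of the
Schubert varieties is finite and is contained in the cells. Thus the
generic intersection is $\operatorname{Spec} k(Y)$, and
\[
[k(Y):k(X)]=c.
\]
We do not assume that this extension is separable.

Let $\Inv(w)=\{\alpha\in\Phi^+\mid w\alpha<0\}$, and let $U_w$ be the
product of the corresponding root subgroups. If $n$ represents
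$w^{-1}w_0$, then
\begin{equation}\label{e:Uw}
U_w=U\cap nUn^{-1}.
\end{equation}
An \emph{ideal} is a subset $I\subset\Phi^+$ containing every root in
$I+\Phi^+$. It is \emph{balanced} if
\[
\sum_m |\Inv(w_m)\cap I|=|I|.
\]
A Schubert problem is \emph{layered} if there is a chain of balanced
ideals
\[
\Phi^+=I_0\supset I_1\supset\cdots\supset I_r=\emptyset
\]
such that for each $j<r$ the following holds.
\begin{enumerate}
\item[(A)] Every root in $I_j+I_j$ lies in $I_{j+1}$.
\end{enumerate}

For $G=SL_n$ we allow a weaker condition. Write positive roots as pairs
$(a,a')$ with $a<a'$. For sets $J,J'$ of roots, let $JJ'$ be the set of
$(a,a'')$ such that $(a,a')\in J$ and $(a',a'')\in J'$ for some $a'$.
Let $J_m$ be the ideal generated by $\Inv(w_m)\cap I_j$. For any $j$,
condition (A) may be replaced by the following.
\begin{enumerate}
\item[(B)] There is a $p$ such that $J_mJ_{m'}\subset I_{j+1}$ whenever
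$m<m'\leq p$ or $m>m'>p$.
\end{enumerate}

\section{Galleries and their parameters}\label{s:galleries}

The material of this section is essentially due to Deodhar \cite{D}.
We include proofs to fix conventions. Let $K$ be a field containing
$k$. Let $x_i(z)$, $y_i(z)$ and $h_i(t)$ be the standard upper, lower
and diagonal elements of the $SL_2$ attached to $\alpha_i$, and put
$\dot s_i=x_i(-1)y_i(1)x_i(-1)$. For $t\neq0$ we have
\begin{equation}\label{e:sl2}
x_i(t)\dot s_i=y_i(t^{-1})\,h_i(t)\,x_i(-t^{-1}).
\end{equation}
For $g\in G(K)$, let $n(g)$ be the unique element of the normalizer of
$T$ with $g\in Un(g)U$.

\begin{lemma}\label{l:step}
Let $n=n(g)$ represent $x\in W$, and put $g'=g\,x_i(z)\dot s_i$.
\begin{enumerate}
\item If $xs_i>x$, then $n(g')=n\dot s_i$ for all $z$.
\item If $xs_i<x$, there is an $a\in K$, independent of $z$, such that
$n(g')=n\dot s_i$ if $z=a$, and $n(g')=n\,h_i(z-a)$ otherwise.
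\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=u\,n\,x_i(-a)u'$, where $u\in U$ and $u'$ is a product of
positive root elements for roots other than $\alpha_i$. The group of
such products is normalized by $x_i(z)$ and $\dot s_i$, so
$g'\in U\,n\,x_i(z-a)\dot s_i\,U$. In the first case $n$ conjugates
$x_i(z-a)$ into $U$. In the second case $n$ conjugates $y_i(K)$ into
$U$, and we apply \eqref{e:sl2} if $z\neq a$.
\end{proof}

We call the three possibilities a \emph{rise}, a \emph{fall} and a
\emph{stay}. The \emph{parameter} of a stay is $t=z-a\in K^*$.

Fix a reduced word $(i_1,\dots,i_N)$ for $w_0$. A \emph{block} is a
product
\[
x_{i_1}(z_1)\dot s_{i_1}\cdots x_{i_N}(z_N)\dot s_{i_N}.
\]
Each element $v\dot w_0$ with $v\in U$ is a block in exactly one way.
If its partial products are $p_j$ and $v'\in U$, then the partial
products of $v'v\dot w_0$ lie in $v'p_jU$. This is seen by moving $v'$
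to the right one factor at a time.

Given $E\in X(K)$, there is therefore a unique product of $s$ blocks
whose partial products $1=g_0,g_1,\dots,g_{sN}$ satisfy
$g_{mN}B=E^{m+1}$ for all $m$. We call it the \emph{closed gallery} of
$E$. Its first block is $\dot w_0$, and $g_{sN}\in B$.

Let $F=fB$ be any flag. Applying Lemma~\ref{l:step} to the sequence
$f^{-1}g_j$, we obtain the rises, falls, stays and parameters of the
gallery \emph{as seen from $F$}. They do not depend on the choice of
$f$.

\begin{lemma}\label{l:count}
Let $x=\pos(F,E^m)$ and $x'=\pos(F,E^{m+1})$. Seen from $F$, the $m$th
block has at most $\ell(x)+\ell(x')-N$ stays. If equality holds, it has
exactly $N-\ell(x)$ rises.
\end{lemma}

\begin{proof}
Let $\sigma_j\in W$ be the relative position after $j$ steps of the
block, and put $\hat\sigma_j=\sigma_js_{i_{j+1}}\cdots s_{i_N}$. Then
$\hat\sigma_0=xw_0$ and $\hat\sigma_N=x'$. A rise or a fall does not
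change $\hat\sigma_j$. A stay with letter $i$ changes it from
$\sigma\sigma'$ to $\sigma s_i\sigma'$, where $\sigma s_i>\sigma$ and
$s_i\sigma'>\sigma'$. This increases the length, because
$\sigma\alpha_i$ is a positive root and
$(\sigma\sigma')^{-1}\sigma\alpha_i$ is positive. The first assertion
follows. The second holds because the number of rises exceeds the
number of falls by $\ell(x')-\ell(x)$.
\end{proof}

Seen from $E^1$, the first block consists of rises and the last block
consists of falls. For general $E$ the remaining $d$ steps are stays.
Call their parameters $b_1,\dots,b_d$.

Conversely, any $b\in(K^*)^d$ determines the $z$'s in these $d$ steps
recursively. By the proof of Lemma~\ref{l:step}, they are Laurent
polynomials in $b$ with integer coefficients. The resulting flag $E^s$
is opposite to $E^1$, so we obtain a point $E(b)\in X(K)$. These are
the flags of Theorem~\ref{t:main}. In particular
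$k(X)=k(b_1,\dots,b_d)$.

\section{A tensor attached to a closed gallery}\label{s:tensor}

Let $K$ be an infinite field with a valuation $\nu$, and let
$\Gamma=\nu(K^*)\otimes\Q$. Fix $E\in X(K)$ and a flag $F$ over $K$.
Let $t_1,\dots,t_l$ be the parameters seen from $F$, in order, and put
$\gamma_a=\nu(t_a)$. If the $a$th stay has letter $i$, put
$\beta_a=\sigma\alpha_i$, where $\sigma$ is the ordered product of the
simple reflections at all earlier rises and falls. Define
\[
\mathcal{T}(E,F)=\sum_a\gamma_a\otimes\gamma_a+
\sum_{a<a'}(\beta_a,\beta_{a'})\,\gamma_a\otimes\gamma_{a'}
\ \in\ \Gamma\otimes\Gamma .
\]

\begin{theorem}\label{t:tensor}
The tensor $\mathcal{T}(E,F)$ does not depend on $F$.
\end{theorem}

We use the following theorem of Matsumoto \cite[Ch.~II]{Ma}; see also
\cite[\S\S6--7]{St}. Let $\{\ ,\ \}:K^*\times K^*\to A$ be a
bimultiplicative map to an abelian group which is trivial on all pairs
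$(t,1-t)$. Then there is a central extension $\widetilde G$ of $G(K)$
by $A$ in which the root elements have lifts satisfying Steinberg's
relations, and in which the standard lifts of the $h_i(t)$ satisfy
\begin{equation}\label{e:symbol}
\tilde h_i(t)\tilde h_i(t')=\{t,t'\}\,\tilde h_i(tt'),\qquad
[\tilde h_i(t),\tilde h_j(t')]=\{t,t'\}^{(\alpha_i,\alpha_j)}.
\end{equation}
(If $G$ is not simple, take the product of these extensions and
identify the copies of $A$.)

We need the following standard consequences of Steinberg's relations.
\begin{itemize}
\item The lifted positive root elements generate a copy of $U$.
\item The preimage of the normalizer of $T$ conjugates lifted root
elements by the same formulas as in $G$.
\item Equation \eqref{e:sl2} holds for the lifts.
\item The lifts $\tilde s_i$ of the $\dot s_i$ satisfy the braid
relations, and
\begin{equation}\label{e:weyl}
\tilde s_i^{\,2}=\tilde h_i(-1),\qquad
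\tilde s_j^{-1}\tilde h_i(t)\tilde s_j=
\tilde h_i(t)\,\tilde h_j\bigl(t^{-(\alpha_i,\alpha_j)}\bigr).
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:tensor}]
Take $A=\bigwedge^2\Gamma$ and $\{t,t'\}=\nu(t)\wedge\nu(t')$. This
vanishes on $(t,1-t)$, since the two valuations are equal or one of
them is zero.

Let $\mathfrak{a}$ be the rational span of the roots. Define an
alternating pairing on $\mathfrak{a}\otimes\Gamma$ by
$\langle\alpha\otimes\gamma,\alpha'\otimes\gamma'\rangle
=(\alpha,\alpha')\,\gamma\wedge\gamma'$. Let $H$ be the group
$(\mathfrak{a}\otimes\Gamma)\times A$ with product
\[
(\mu,\zeta)(\mu',\zeta')=
\bigl(\mu+\mu',\ \zeta+\zeta'+\tfrac12\langle\mu,\mu'\rangle\bigr).
\]
Let $\widetilde T$ be the preimage of $T(K)$. Since $G$ is simply
connected, the relations \eqref{e:symbol} present $\widetilde T$ as a
central extension. Hence there is a homomorphism
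$\Theta:\widetilde T\to H$ which is the identity on $A$ and sends
$\tilde h_i(t)$ to $(\alpha_i\otimes\nu(t),0)$. By \eqref{e:weyl} it is
$W$-equivariant.

Every $\tilde g\in\widetilde G$ lies in $U\tilde nU$ for some
$\tilde n$ over the normalizer of $T$. This element is unique, because
$U\cap n^{-1}Un$ is generated by root elements, and $\tilde n$
conjugates these as in $G$. We denote it by $\tilde n(\tilde g)$.
Lemma~\ref{l:step} holds for $\tilde n$, with the same proof.

Lift the closed gallery factor by factor. Its final element is $\tau u$
with $\tau\in\widetilde T$ and $u\in U$. The element $\tau$ depends
only on $E$. For any lift $\tilde f$ of $f$ we have
$\tilde n(\tilde f^{-1}\tau u)=\tilde n(\tilde f^{-1})\,\tau$. By
Lemma~\ref{l:step}, $\tau$ is therefore the ordered product of one
factor $\tilde s_i$ for each rise or fall and one factor
$\tilde h_i(t_a)$ for each stay.

Move all the $\tilde s_i$ to the right. Their product has trivial image
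in $W$. It is thus a product of conjugates of the elements
$\tilde h_i(-1)^{\pm1}$, and $\Theta$ kills it. We obtain
\[
\Theta(\tau)=\prod_a(\beta_a\otimes\gamma_a,0)=
\Bigl(\sum_a\beta_a\otimes\gamma_a,\ \
\tfrac12\sum_{a<a'}(\beta_a,\beta_{a'})\,\gamma_a\wedge\gamma_{a'}\Bigr).
\]
The second component determines the antisymmetric part of
$\mathcal{T}(E,F)$. The symmetric part is
$\frac12\sum_{a,a'}(\beta_a,\beta_{a'})\gamma_a\otimes\gamma_{a'}$,
which is determined by the first component.
\end{proof}

\section{Intersecting Schubert varieties}\label{s:intersections}

Let $(w_1,\dots,w_s)$ be any Schubert problem, and let $(E,F)$ be the
generic point of $Y$, so that $E=E(b)$. Let $t_1,\dots,t_l\in k(Y)$ be
the parameters seen from $F$. Since $\pos(F,E^m)=w_m^{-1}w_0$,
Lemma~\ref{l:count} gives
\begin{equation}\label{e:count}
l\ \leq\ \sum_{m=1}^s\bigl(N-\ell(w_m)-\ell(w_{m+1})\bigr)=(s-2)N=d.
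\end{equation}

Call a valuation $\nu$ of $k(b)=k(b_1,\dots,b_d)$ \emph{generic} if it
is trivial on $k$ and $\nu(b_1),\dots,\nu(b_d)$ are linearly
independent over $\Q$. Distinct monomials then have distinct values.
So the value group is generated by the $\nu(b_a)$, and the residue
field is $k$.

By the generalized stability theorem \cite[Thm.~1.1]{Ku}, such a valued
field is defectless. This means that the degree of any finite extension
is the sum, over the extensions of $\nu$, of the products of
ramification index and residue degree. We call these products the
\emph{local degrees}. They are the degrees of the field factors
obtained by tensoring with the henselization.

\begin{theorem}\label{t:local}
We have $l=d$, and $t_1,\dots,t_d$ are algebraically independent. Let
$\nu'$ be any extension to $k(Y)$ of a generic valuation of $k(b)$.
Then $\nu'$ restricts to a generic valuation of $k(t)$, and its local
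degree over $k(b)$ equals its local degree over $k(t)$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the value group of $\nu'$. It is a lattice of rank
$d$, and the $\nu'(b_a)$ form a basis of $\Lambda\otimes\Q$. Let $M$ be
the rational $l\times d$ matrix expressing the $\nu'(t_a)$ in this
basis. By Theorem~\ref{t:tensor} we have
$\mathcal{T}(E,E^1)=\mathcal{T}(E,F)$. In coordinates this says
\[
C=M^{\mathsf T}C'M,
\]
where $C$ and $C'$ are upper triangular with ones on the diagonal, of
sizes $d$ and $l$. Comparing ranks and using \eqref{e:count} gives
$l=d$. Comparing determinants then gives $\det M=\pm1$.

Thus the $\nu'(t_a)$ are linearly independent, and they generate a
sublattice of $\Lambda$ with the same index as the one generated by the
$\nu'(b_a)$. So the two ramification indices agree. Both subfields have
residue field $k$, so the residue degrees agree as well.
\end{proof}

Define the \emph{multiplicative degree} of the problem to be
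$c'=[k(Y):k(t)]$.

\begin{corollary}\label{c:split}
Over the henselization of $k(b)$ at a generic valuation, the
intersection $\bigcap_m X_{w_m}(E^m(b))$ is the spectrum of a product
of fields, each of degree at most $c'$. If $c'=1$, it consists of $c$
distinct rational points.
\end{corollary}

We now explain the name of $c'$. Put $L=k(t)$, and let $\Omega$ be an
algebraic closure of $k(Y)$.

\begin{lemma}\label{l:equation}
There are $e_1,\dots,e_s\in U(L)$ such that the equation
\begin{equation}\label{e:product}
u_1e_1\,u_2e_2\cdots u_se_s=1,\qquad u_m\in U_{w_m},
\end{equation}
has an isolated solution over $\Omega$ whose coordinates generate a
field over $L$ containing $k(Y)$.
\end{lemma}

\begin{proof}
Choose $f$ with $F=fB$ so that $n(f^{-1})$ is defined over $k$. By
Lemma~\ref{l:step}, all the elements $n(f^{-1}g_j)$ are then defined
over $L$. Let $n_m=n(f^{-1}g_{(m-1)N})$ for $1\leq m\leq s+1$. It
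represents $w_m^{-1}w_0$.

Let $Z_m\subset U$ be the set of $v$ such that the block $v\dot w_0$,
started from $n_m$, has the same rises, falls, stays and parameters as
the $m$th block seen from $F$. Equality holds in \eqref{e:count}, so
this block has $\ell(w_m)$ rises by Lemma~\ref{l:count}. The variables
$z$ at the rises are free. By the proof of Lemma~\ref{l:step}, each of
the others is a polynomial over $L$ in the earlier ones. Hence $Z_m$ is
an affine space over $L$ of dimension $\ell(w_m)$.

By \eqref{e:Uw} and the remark on partial products in
Section~\ref{s:galleries}, $Z_m$ is stable under left multiplication by
$n_m^{-1}U_{w_m}n_m$. This group has the same dimension as $Z_m$, so
$Z_m$ is a single coset. Choose $v_m\in Z_m(L)$ and $e_m\in U(L)$ with
\begin{equation}\label{e:coset}
n_mZ_m=U_{w_m}n_mv_m,\qquad n_mv_m\dot w_0\in e_mn_{m+1}U.
\end{equation}

After multiplying $f$ on the right by an element of $U$, we may assume
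$f^{-1}\in n_1U$. Applying \eqref{e:coset} to one block at a time, we
find unique $u_m\in U_{w_m}(\Omega)$ such that
\begin{equation}\label{e:recover}
f^{-1}=u_1n_1v_1,\qquad
f^{-1}g_{mN}\in u_1e_1\cdots u_me_m\,n_{m+1}U .
\end{equation}
The gallery closes, so $u_1e_1\cdots u_se_s$ fixes the flag
$n_1B=n_{s+1}B$ and hence lies in $U_{w_1}$. The remaining freedom in
$f$ multiplies $u_1$ on the left by an arbitrary element of $U_{w_1}$.
There is thus a unique choice for which \eqref{e:product} holds.

Conversely, any solution of \eqref{e:product} defines $f$ and the flags
$E^{m+1}=g_{mN}B$ through \eqref{e:recover}. By \eqref{e:coset}, this
gives a point of $Y(\Omega)$ with the same rises, falls and stays, and
with parameters $t$. The resulting morphism from the solution set to
$Y$ is defined over $L$. It is injective by the uniqueness just noted.

The parameters define a morphism from a dense open subset of $Y$ to
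$d$-space. By Theorem~\ref{t:local}, its fiber over the generic point
$t$ is finite. Hence the solution corresponding to $(E,F)$ is isolated.
Finally, \eqref{e:recover} recovers $(E,F)$ from this solution by
formulas defined over $L$.
\end{proof}

\begin{theorem}\label{t:layered}
A layered Schubert problem has multiplicative degree one.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:equation}, it suffices to show that an isolated
solution $(u_m)$ of \eqref{e:product} is defined over $L$. Let $V_j$ be
the product of the root subgroups for $I_j$. It is a normal subgroup of
$U$. We prove by induction on $j$ that
\[
u_m\in p_m\,(U_{w_m}\cap V_j)\quad\text{for some } p_m\in U_{w_m}(L).
\]
The case $j=0$ is trivial, and the case $j=r$ is the theorem.

Assume the statement for $j$, and consider
\[
\mu:\prod_m(U_{w_m}\cap V_j)\longrightarrow V_j,\qquad
\mu(q_1,\dots,q_s)=p_1q_1e_1\cdots p_sq_se_s.
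\]
The image lies in $V_j$ because $V_j$ is normal and $\mu$ takes the
value $1$ at our solution. We claim that the condition
$\mu(q)\in V_{j+1}$ is a system of affine-linear equations over $L$ in
suitable coordinates for the classes of the $q_m$ modulo $V_{j+1}$.

In case (A), the group $V_j/V_{j+1}$ is a vector space with one
coordinate for each root in $I_j\setminus I_{j+1}$. The image of
$U_{w_m}\cap V_j$ is a coordinate subspace. Since the root system is
simply laced, Chevalley's commutator formula shows that $U$ acts
linearly on $V_j/V_{j+1}$ by conjugation. The claim follows.

In case (B), let $\mathfrak{v}(J)$ denote the span of the matrix units
indexed by $J$. Moving the constants to the middle, we can write
\[
\mu(q)=r_1\cdots r_p\;e\;r_{p+1}\cdots r_s,\qquad r_m=a_mq_ma_m^{-1},
\]
with $a_m\in U(L)$ and $e\in V_j(L)$. Put $\eta_m=r_m-1$ for $m\leq p$
and $\eta_m=r_m^{-1}-1$ for $m>p$. The space
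$\mathfrak{v}(\Inv(w_m)\cap I_j)$ is a nilpotent algebra, so $\eta_m$
ranges exactly over its conjugate by $a_m$. This is a linear subspace
of $\mathfrak{v}(J_m)$ defined over $L$. By (B), the condition
$\mu(q)\in V_{j+1}$ becomes
\[
\Bigl(1+\sum_{m\leq p}\eta_m\Bigr)e\ \equiv\ 1+\sum_{m>p}\eta_m
\pmod{\mathfrak{v}(I_{j+1})},
\]
which proves the claim.

Since $I_j$ and $I_{j+1}$ are balanced, the system has
$|I_j|-|I_{j+1}|$ equations and the same number of unknowns. It is
consistent. Suppose it were singular. Then $\mu^{-1}(V_{j+1})$ would be
irreducible of dimension greater than
\[
\sum_m\dim(U_{w_m}\cap V_{j+1})=\dim V_{j+1},
\]
and $\mu^{-1}(1)$ would have no isolated point. So the system has a
unique solution, which is defined over $L$. Lifting it to
$\prod_m(U_{w_m}\cap V_j)(L)$ completes the induction.
\end{proof}

The natural rank $d$ valuation of $k((b_1))\cdots((b_d))$ is henselian
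and restricts to a generic valuation of $k(b)$. The first assertion of
Theorem~\ref{t:main} therefore follows from Corollary~\ref{c:split} and
Theorem~\ref{t:layered}.

\section{The key example: towers}\label{s:towers}

Let $P\supset B$ be a parabolic subgroup, with Weyl group $W_P$, and
let $I_P$ be the set of roots of its unipotent radical. Write
$w_m=w'_mw''_m$, where $w'_m$ is minimal in $w_mW_P$ and $w''_m\in W_P$.
Then
\begin{equation}\label{e:split}
\Inv(w_m)\cap I_P=(w''_m)^{-1}\Inv(w'_m),\qquad
\Inv(w_m)\setminus I_P=\Inv(w''_m).
\end{equation}
So $I_P$ is balanced exactly when $(w'_m)$ is a Schubert problem on
$G/P$. In that case $(w''_m)$ is a Schubert problem on $P/B$, and the
original problem is solved by solving the \emph{base} problem $(w'_m)$
and then the \emph{fiber} problem $(w''_m)$ for the induced flags. See
Richmond \cite{R} for this factorization.

Following Belkale and Kumar \cite{BK}, the base problem is
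\emph{Levi-movable} if general translates of the Lie algebras of the
$U_{w'_m}$ by the Levi subgroup have direct sum equal to the nilradical
of the Lie algebra of $P$. Every Schubert problem on a Grassmannian, or
on any cominuscule $G/P$, is Levi-movable \cite{BK}.

Define a \emph{tower} recursively. The empty problem on a point is a
tower. A problem is a tower if, for some proper $P$, it has a
Levi-movable base and its fiber is a tower.

\begin{corollary}\label{c:tower}
Every tower is layered, and hence satisfies the conclusions of
Theorem~\ref{t:main}.
\end{corollary}

\begin{proof}
By induction the fiber has a chain $I''_j$ of balanced ideals satisfying
(A). Start with the ideals $I_P\cup I''_j$, which descend from $\Phi^+$
to $I_P$. They are balanced by \eqref{e:split}, and they satisfy (A).

Continue with the ideals $I_{P,h}$ for $h\geq1$, consisting of the
roots whose coefficients on the simple roots in $I_P$ sum to at least
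$h$. These satisfy (A). The corresponding grading is preserved by the
Levi subgroup, so Levi-movability gives
$\sum_m|\Inv(w'_m)\cap I_{P,h}|=|I_{P,h}|$. Since $I_{P,h}$ is
$W_P$-stable, it is balanced by \eqref{e:split}.
\end{proof}

For permutations $w_1,\dots,w_s\in S_n$, a tower of Grassmannian
problems is recognized by counting inversions. One must be able to cut
$\{1,\dots,n\}$ into two intervals $A$ and $A'$ so that the $w_m$
together have exactly $|A||A'|$ inversions in $A\times A'$, and then to
do the same within each interval. No other restriction is placed on the
permutations or their descents.

A problem on a partial flag manifold $G/P$ is regarded as a problem on
$G/B$ by taking $w''_1$ to be the longest element of $W_P$ and the
other $w''_m$ to be trivial. The two intersection schemes are
isomorphic. For such a problem every ideal containing $I_P$ is
balanced, so one can always descend from $\Phi^+$ to $I_P$ in steps
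satisfying (A) by removing roots in order of height.

\begin{example}\rm
Fix eight general flags $E^1_\bullet,\dots,E^8_\bullet$ in six-space.
We ask for $F_2\subset F_4$ such that $F_4$ meets each $E^m_2$ and
$F_2$ meets $E^m_4$ for $m\leq4$. There are $14$ choices of $F_4$. Each
carries a problem of four lines, so there are $28$ solutions.

This is a tower. It is not Levi-movable, since the permutations
$132546$ and $123546$ defining it have no inversion in
$\{1,2\}\times\{5,6\}$. For the flags $E(b)$, Theorem~\ref{t:main} says
that all $14$ subspaces $F_4$ are defined over the Laurent series
field, and that all $14$ quadratic equations split there.
\end{example}

{\em Remark.} Condition (B) covers problems with no fibration
structure. Suppose that $G=SL_n$ and that the descents of $w'_m$ lie in
an interval $[a_m,a'_m]$ whose endpoints are steps of $G/P$. Take
$I_j=I_P$. Every root $(i,i')$ in $J_m$ has $i\leq a'_m$ and $i'>a_m$,
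so $J_mJ_{m'}=\emptyset$ if $a'_{m'}\leq a_m$. Hence the problem is
layered if its conditions can be listed as a decreasing chain of such
intervals followed by an increasing chain.

\section{Fields of definition and Galois groups}\label{s:galois}

A field $k$ is \emph{large} if every smooth curve over $k$ with one
rational point has infinitely many. Equivalently, every $k$-variety
with a point over $k((t))$ has a point over $k$
\cite[Prop.~1.1]{Pop}. Real closed fields and fields with a nontrivial
henselian valuation are large. So is the field of totally real
algebraic numbers.

\begin{proof}[Proof of the second assertion of Theorem~\ref{t:main}]
There are finitely many layered problems with $s$ conditions. By the
first assertion, the corresponding extensions $k(Y)$ of $k(X)$ are
separable and split in $k((b_1))\cdots((b_d))$.

Choose a dense affine open subset $X_0\subset X$ over which all of
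these intersections are finite and \'etale. Let $Z\to X_0$ be the
finite \'etale cover parametrizing an ordering of the solutions of each
problem. Then $Z$ has a point over $k((b_1))\cdots((b_d))$. Each of the
intermediate Laurent series fields is large. If $k$ is large as well,
we can remove the variables one at a time and obtain a point of $Z(k)$.
Its image in $X_0(k)$ is the required tuple of flags.
\end{proof}

Over $\R$ the flags can be described directly.

\begin{corollary}\label{c:real}
Let $b_1,\dots,b_d$ be real numbers of arbitrary signs with
$1\gg|b_1|\gg\cdots\gg|b_d|>0$. Then every layered problem has distinct
real solutions for the flags $E(b)$.
\end{corollary}

\begin{proof}
The set of $b$ for which the conclusion holds is semialgebraic. For any
choice of signs, the field $\R((b_1))\cdots((b_d))$ has an ordering in
which the $b_a$ have those signs and each $b_a$ is infinitesimal over
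the preceding Laurent series field. By Theorem~\ref{t:main}, the point
$b$ satisfies the defining inequalities of the set in this ordering.
Each of the finitely many polynomials involved has the sign of its
leading monomial, both in this ordering and at real points as in the
statement.
\end{proof}

Finally, we compare the geometric and arithmetic Galois groups of
\cite[\S7]{BV}.

\begin{corollary}\label{c:galois}
For a layered problem over any field $k$, the Galois group of $k(Y)$
over $k(X)$ does not change when $k$ is replaced by its algebraic
closure. If $k=\mathbb{F}_p$ and this group is $\mathcal{G}$, then the
proportion of $E\in X(\mathbb{F}_q)$ with $c$ distinct solutions over
$\mathbb{F}_q$ tends to $1/|\mathcal{G}|$ as $q\to\infty$ through
powers of $p$.
\end{corollary}

\begin{proof}
The Galois closure of $k(Y)$ embeds in $k((b_1))\cdots((b_d))$, which
is a regular extension of $k$. This gives the first statement. The
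Galois closure is thus the function field of a geometrically
irreducible $\mathcal{G}$-cover of a dense open subset of $X$. The
second statement follows from the Lang--Weil estimate for this cover.
\end{proof}

\end{document}
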